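# A global Chernoff–Savage theorem for center-outward van der Waerden tests of multivariate independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chernoff–Savage property says that normal-score rank tests are never less efficient than their Gaussian competitors. It concerns contiguous alternatives, and in location problems it is known to fail at fixed ones. We show that, in independence testing, it holds globally over all alternatives under which two jointly Gaussian vectors are observed with independent additive noises. The dimensions are arbitrary, and the noises need finite variances but no symmetry or smoothness. The key is a new inequality: transporting each standardized marginal to the Gaussian can only increase the population values of Wilks' and Pillai's criteria. Consequently, distribution-free van der Waerden tests have Bahadur efficiency at least one relative to the Gaussian tests. More strongly, they asymptotically need no more observations than those tests, uniformly over the significance level and the strength of dependence. When one vector is univariate, the Bahadur comparison also holds against the permutation version of Wilks' test. Gaussianity of the shared component is necessary: for every other absolutely continuous law with finite variance, some noise reverses the inequality.

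## 1. Introduction

A standard argument for rank tests is that their validity costs nothing in power. It rests on the theorem of Chernoff and Savage (1958), by which the normal-score (van der Waerden) test has Pitman efficiency at least one relative to Student's. Pitman efficiency, however, describes a fixed significance level and an effect of order $n^{-1/2}$. It says nothing about fixed effects or very small levels. In that regime the relevant quantity is the exponential rate of decay of the p-value, or *slope* (Bahadur, 1967), and the classical comparison breaks down. Against a fixed Gaussian shift, the normal-score test is less efficient than Student's (Klotz, 1965; Woodworth, 1970).

In this paper, we show that testing independence between random vectors $X_1\in\mathbb R^{d_1}$ and $X_2\in\mathbb R^{d_2}$ is different. Consider alternatives of the form

$$X_1=G_1+E_1,\qquad X_2=G_2+E_2,\tag{1.1}$$

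where $(G_1,G_2)$ is Gaussian and $(G_1,G_2)$, $E_1$, $E_2$ are mutually independent. Against these alternatives, center-outward van der Waerden tests asymptotically dominate the tests of Wilks (1935) and Pillai at all levels and all distances from the null hypothesis, whatever the laws of the noises.

### 1.1. Local and non-local efficiency

Hallin and Paindaveine (2008) obtained a Chernoff–Savage bound for independence between elliptical vectors. Shi, Drton, Hallin and Han (2021) constructed fully distribution-free tests from the transport-based ranks of Chernozhukov et al. (2017) and Hallin et al. (2021), and gave such a bound under elliptical Konijn alternatives. Deb, Bhattacharya and Sen (2021) obtained related bounds for elliptical and independent component models. Recently, Ding et al. (2026) bounded from below, uniformly over error laws, the efficiency of transport-based rank regression relative to least squares. All of these results are local.

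The non-local theory of rank tests computes slopes (Woodworth, 1970) and shows that scores tailored to a given alternative attain the optimal slope (Hájek, 1974; Groeneboom, Lepage and Ruymgaart, 1976). We know of no earlier result in which one fixed score dominates the Gaussian test at all fixed alternatives of an additive model with unspecified noise. Our results appear to be new even for $d_1=d_2=1$.

### 1.2. Normal scores and attenuation

Model (1.1) is the setting in which Spearman (1904) observed that measurement error attenuates correlation. Our basic inequality says that normal-score correlations are attenuated less than Pearson's. For bivariate laws with a Gaussian copula, such a comparison follows from maximal correlation (see Klaassen and Wellner, 1997). The copula of (1.1) is in general not Gaussian.

The proof applies the Gaussian interpolation formula of Price (1958), and then the arithmetic–geometric mean inequality to the Jacobians of two transport maps. Convexity of this kind was used by Gastwirth and Wolff (1968) for the local bound and by Rioul (2017) for the entropy power inequality. Here the two Jacobians are dependent random matrices, and Wilks' determinant requires a second estimate.

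### 1.3. A motivating example

Let $G_1,G_2$ be standard normal with correlation $0.5$. Suppose that each measurement is independently displaced by $10$ with probability $0.05$. Pearson's correlation then falls to $0.087$.

Let $H=-0.05\log0.05-0.95\log 0.95$. The differential entropy of $X_k$ exceeds that of $G_k$ by at most $H$. Proposition 4.5(ii) therefore shows that the normal-score correlation is at least $0.5e^{-2H}>0.336$. By Proposition 3.2, the Bahadur efficiency of the van der Waerden test relative to Pearson's exceeds $15$. The bound $0.336$ does not depend on the size of the displacement, so the efficiency tends to infinity with that size.

### 1.4. Outline of the paper

Section 2 defines the scores. Section 3 introduces the tests and derives their null tails and slopes. Section 4 contains the main results, Theorems 4.2 and 4.4. Section 5 concludes, and Section 6 gives the proofs.

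## 2. Center-outward normal scores

### 2.1. Definitions

Let $\mathcal P_d$ be the class of absolutely continuous laws on $\mathbb R^d$ with finite second moments, and let $\gamma_d=N(0,I_d)$. We write $\|\cdot\|$ for the Euclidean and Frobenius norms and $\|\cdot\|_{\rm op}$ for the operator norm. Convergence in $W_2$ means weak convergence together with convergence of second moments.

For $X\sim \mathrm P\in\mathcal P_d$ with mean $\mu$ and covariance $\Sigma$, put $Y=\Sigma^{-1/2}(X-\mu)$. By Brenier (1991), the optimal quadratic coupling of $Y$ with $\gamma_d$ is unique and is given by the gradient $T$ of a convex function. The map $T$ has an almost everywhere inverse $Q$. Call

$$Z=T(Y)\sim\gamma_d$$

the *center-outward normal score* of $X$.

Given an i.i.d. sample $X_1,\dots,X_n$ with $n>d+1$, put $\hat Y_i=\hat\Sigma^{-1/2}(X_i-\bar X)$, where $\hat\Sigma$ is the sample covariance with divisor $n$. The *empirical scores* $\hat Z_1,\dots,\hat Z_n$ are the points of a grid $\mathfrak G_n$, arranged so as to minimize $\sum_i\|\hat Y_i-\hat Z_i\|^2$. The minimizer is almost surely unique.

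Shi et al. (2021) transport to the unit ball and then apply a radial score. We transport directly to the Gaussian, as Deb, Bhattacharya and Sen (2021) do, after standardizing. The population scores agree with those of Shi et al. for $d=1$ and for spherical laws, but not in general. Our proofs use the direct version.

### 2.2. Grid selection

The following assumption is made throughout.

**Assumption 2.1.** The grid $\mathfrak G_n$ consists of $n$ distinct points. The uniform distribution over $\mathfrak G_n$ has mean $0$ and covariance $I_d$, and converges weakly to $\gamma_d$. For some $a>0$,

$$\sup_n\ n^{-1}\sum_{g\in\mathfrak G_n}e^{a\|g\|^2}<\infty .$$

For $d=1$, the classical scores $\Phi^{-1}(i/(n+1))$ qualify after rescaling. In any dimension, almost every standardized Gaussian sample does.

### 2.3. Main properties

**Lemma 2.2.** *Let the sample be i.i.d. with law in $\mathcal P_d$.*

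*(i) The vector $(\hat Z_1,\dots,\hat Z_n)$ is a uniform random permutation of $\mathfrak G_n$, independent of the unordered sample.*

*(ii) Almost surely, $n^{-1}\sum_i\|\hat Z_i-Z_i\|^2\to0$, where $Z_i=T(Y_i)$.*

Both facts are known without the standardization (Hallin et al., 2021; Deb, Bhattacharya and Sen, 2021).

## 3. Rank-based tests for multivariate independence

### 3.1. Test statistics

Let $(X_{1i},X_{2i})$, $i=1,\dots,n$, be i.i.d. copies of $(X_1,X_2)$, whose marginals lie in $\mathcal P_{d_1}$ and $\mathcal P_{d_2}$. Apply Section 2 to each block and define

$$\hat C=\frac1n\sum_{i}\hat Y_{1i}\hat Y_{2i}',\qquad \hat R=\frac1n\sum_{i}\hat Z_{1i}\hat Z_{2i}',\qquad C=\mathrm E[Y_1Y_2'],\qquad R=\mathrm E[Z_1Z_2'].$$

The singular values of $C$ are the canonical correlations of the observations, and those of $R$ are the canonical correlations of their scores. Throughout, $\Psi$ denotes either one of the criteria

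$$\Lambda(M)=-\log\det(I-MM'),\qquad \Pi(M)=\|M\|^2,\qquad \|M\|_{\rm op}\le1 .$$

Thus $n\Lambda(\hat C)$ is Wilks' statistic and $\Pi(\hat C)$ is Pillai's trace. The statistic $n\Pi(\hat R)$ has the form of the van der Waerden statistic of Shi et al. (2021), and $n\Lambda(\hat R)$ is its determinant version.

Let $p_n(v)$ be the probability that $\Psi(\hat C)\ge v$ when $X_1$ and $X_2$ are independent and Gaussian. Let $p_n^*(v)$ be the probability that $\Psi(\hat R)\ge v$ under independence. By Lemma 2.2(i), $p_n^*$ does not depend on the marginals.

The *Gaussian test* rejects when $p_n(\Psi(\hat C))\le\alpha$. The *van der Waerden test* rejects when $p_n^*(\Psi(\hat R))\le\alpha$, and has level $\alpha$ for all marginals. Any constant critical value for $\Psi(\hat C)$ that is valid for all marginals is at least the Gaussian one, so correcting the size of the Gaussian test in this way can only lower its power.

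### 3.2. Null tails and exact slopes

Put $d_0=\min(d_1,d_2)$ and $\kappa(v)=\min\{\Lambda(M):\Psi(M)\ge v\}$. The minimum is attained at a matrix with equal singular values. Hence $\kappa(v)=v$ for $\Psi=\Lambda$, and $\kappa(v)=-d_0\log(1-v/d_0)$ for $\Psi=\Pi$. In both cases $\kappa$ is convex and increasing, with $\kappa(0)=0$.

**Lemma 3.1.** *(i) Both $p_n(x/n)$ and $p^*_n(x/n)$ converge to $\mathrm P(\chi^2_{d_1d_2}\ge x)$, uniformly in $x$.*

*(ii) If $nv_n\to\infty$ and $\sup_n\kappa(v_n)<\infty$, then*

$$-2\log p_n(v_n)=(1+o(1))\,n\kappa(v_n),\qquad -2\log p_n^*(v_n)\ge(1-o(1))\,n\kappa(v_n).$$

**Proposition 3.2.** *Under any fixed joint law with marginals in $\mathcal P_{d_1}$ and $\mathcal P_{d_2}$, almost surely,*

$$-\frac2n\log p_n(\Psi(\hat C))\to\kappa(\Psi(C)),\qquad-\frac2n\log p^*_n(\Psi(\hat R))\to\kappa(\Psi(R)).$$

The ratio $\kappa(\Psi(R))/\kappa(\Psi(C))$ of these slopes is the Bahadur efficiency of the van der Waerden test relative to the Gaussian test.

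## 4. Non-local asymptotic powers

### 4.1. Latent Gaussian families

Call the law of $(X_1,X_2)$ a *latent Gaussian alternative* if it has the form (1.1), with marginals in $\mathcal P_{d_1}$ and $\mathcal P_{d_2}$. The covariance of $(G_1,G_2)$ may be singular, and the noises need not have densities. The class contains:

- Gaussian vectors, observed exactly or with independent measurement errors;
- multivariate linear regression with Gaussian regressors and unspecified errors;
- factor models with Gaussian common factors, including the alternatives of Bhuchongkul (1964) and Hájek and Šidák (1967) with a normal common component.

Fix the laws of $G_1,G_2,E_1,E_2$ and a number $\bar c<1$, and let $\mathrm{Cov}(G_1,G_2)$ vary. The marginals of $X_1$ and $X_2$ stay fixed, and the joint law $\mathrm P_C$ is determined by $C$. Let $\mathcal C$ be the compact set of attainable matrices $C$ with $\|C\|_{\rm op}\le\bar c$. Call $\{\mathrm P_C:C\in\mathcal C\}$ a *latent Gaussian family*, and write $R(C)$ for the value of $R$ under $\mathrm P_C$. Independence holds if and only if $C=0$.

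In such a family, Hájek's asymptotic representation extends beyond contiguity.

**Lemma 4.1.** *There is a constant $K$ such that $\|R(C)\|\le K\|C\|$ on $\mathcal C$. For any sequence $C_n\in\mathcal C$, with $s_n=\|C_n\|+n^{-1/2}$, we have under $\mathrm P_{C_n}$*

$$\hat R=\frac1n\sum_iZ_{1i}Z_{2i}'+o_{\rm P}(s_n),\qquad \hat C=\frac1n\sum_iY_{1i}Y_{2i}'+o_{\rm P}(s_n).$$

### 4.2. An inequality for canonical correlations

Define

$$\Delta=\tfrac12\mathrm E\|C'(Y_1-Z_1)\|^2+\tfrac12\mathrm E\|C(Y_2-Z_2)\|^2 .$$

This quantity vanishes at Gaussian alternatives, where $R=C$. It is positive unless $C'Y_1$ and $CY_2$ are both Gaussian.

**Theorem 4.2.** *Every latent Gaussian alternative with $\|C\|_{\rm op}<1$ satisfies*

$$\Lambda(R)\ge\Lambda(C)+\Delta\qquad\text{and}\qquad\Pi(R)\ge\Pi(C)+2\Delta .$$

No other law in $\mathcal P_d$ can replace the Gaussian as the shared component.

**Proposition 4.3.** *Let $F,E_1,E_2$ be i.i.d. with a non-Gaussian law in $\mathcal P_d$. Then $\Psi(R)<\Psi(C)$ for each of the pairs $(F+E_1,F+E_2)$ and $(F,F+E_2)$.*

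The second pair shows that the local bounds for linear mixtures of independent vectors have no general counterpart at fixed alternatives.

### 4.3. The global Chernoff–Savage property

For a latent Gaussian family, put

$$\omega_k=\tfrac12\min_{\|u\|=1}\mathrm E\{u'(Y_k-Z_k)\}^2,\qquad e_*=1+(1-\bar c^{\,2})(\omega_1+\omega_2)\ge1 .$$

Let $\beta_{\rm G}(n,\alpha,C)$ and $\beta_{\rm vdW}(n,\alpha,C)$ be the powers under $\mathrm P_C$ of the two tests at level $\alpha$, based on $n$ observations and the same criterion $\Psi$.

**Theorem 4.4.** *(i) At every latent Gaussian alternative with $0<\|C\|_{\rm op}<1$, the Bahadur efficiency of the van der Waerden test relative to the Gaussian test is at least $1+\Delta/\Psi(C)$.*

*(ii) In every latent Gaussian family and for every $\lambda>1/e_*$,*

$$\liminf_{n\to\infty}\ \inf_{C\in\mathcal C}\ \inf_{0<\alpha<1}\Big\{\beta_{\rm vdW}(\lceil\lambda n\rceil,\alpha,C)-\beta_{\rm G}(n,\alpha,C)\Big\}\ge0 .$$

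Claim (ii) covers at once the regimes of Pitman, of Bahadur, and of intermediate efficiency (Kallenberg, 1983). Every $\lambda>1$ is allowed. If one of the two vectors has no nontrivial Gaussian linear combination, then $e_*>1$. The rank test then saves a fixed fraction of the observations, uniformly in $\alpha$ and $C$. The proof uses $p_n$ only through Lemma 3.1, so it also applies to Wilks' test with chi-square critical values.

No test of independence has a slope larger than twice the mutual information (Raghavachari, 1970). At a Gaussian alternative that bound is $\Lambda(C)=\Lambda(R)$. The determinant version of the van der Waerden test is therefore Bahadur optimal among all tests at every nonsingular Gaussian alternative.

Wilks' statistic can also be calibrated by permutation, which may increase its slope. When one block is univariate, this does not reverse the comparison. In that case both criteria give the same tests, and the van der Waerden slope is $\Lambda(R)$.

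**Proposition 4.5.** *Consider a latent Gaussian alternative with $d_1=1$, with $0<\|C\|<1$, and with $\mathrm{Cov}(G_1)$ and $\mathrm{Cov}(G_2)$ positive definite.*

*(i) The permutation p-value $p_n^{\rm perm}$ of Wilks' statistic satisfies $\limsup_n-\frac2n\log p_n^{\rm perm}\le\Lambda(R)$ almost surely.*

*(ii) If also $d_2=1$, then $R/C\ge\exp(D_1+D_2)$, where $D_k$ is the Kullback–Leibler divergence of the law of $Y_k$ from $\gamma_1$.*

## 5. Conclusion

When dependence is carried by an additive Gaussian component, the superiority of normal scores extends to fixed alternatives and to all significance levels. Ellipticity plays no role, and the Gaussian assumption on the shared component cannot be removed.

Three questions are not settled here. We compare with the permutation version of Wilks' test only when one block is univariate. Theorem 4.4 controls differences of powers, and so does not compare the exponential rates of type II errors. Finally, the dimensions and marginals are fixed as $n\to\infty$.

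## 6. Proofs

The letter $K$ denotes positive constants that do not depend on $n$.

**Proof of Lemma 2.2.** Permuting the observations permutes the $\hat Y_i$, and hence the $\hat Z_i$, in the same way. Given the unordered sample, all orderings are equally likely. This proves (i).

For (ii) we use a stability property that will be needed again.

(S) *Suppose that $(U_n,T(U_n))$ converges in $W_2$ to $(Y,T(Y))$, that $\mathrm E\|V_n-U_n\|^2\to0$, and that the law of $W_n$ converges in $W_2$ to $\gamma_d$. If $(V_n,W_n)$ is an optimal coupling of its marginals, then $\mathrm E\|W_n-T(U_n)\|^2\to0$.*

Indeed, every weak limit point of $(U_n,T(U_n),V_n,W_n)$ has the form $(Y,T(Y),Y,W)$. Optimality passes to the limit (Villani, 2009, Theorem 5.20), so $W=T(Y)$ by uniqueness. Uniform integrability of the squared norms gives (S).

Now take $(U_n,V_n,W_n)$ uniform over the triples $(Y_i,\hat Y_i,\hat Z_i)$. The hypotheses of (S) hold for almost every sample sequence, by the strong law and Assumption 2.1. ∎

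**Proof of Lemma 3.1.** (a) *The Gaussian tail.* Under the Gaussian null, $\hat C$ is distributed as a $d_1\times d_2$ corner of a Haar orthogonal matrix of order $n-1$. Its density is

$$a_m e^{-m\Lambda(M)/2},\qquad \|M\|_{\rm op}<1,\qquad m=n-d_1-d_2-2$$

(Eaton, 1989, Proposition 7.3). We have $\Lambda(M)\ge\|M\|^2$, and $\Lambda(M)\sim\|M\|^2$ at $0$. Dominated convergence gives $a_m\sim(m/2\pi)^{d_1d_2/2}$ and shows that $\sqrt n\hat C$ is asymptotically standard normal. This proves (i) for $p_n$.

For $0<\epsilon<1$, since $\Psi\ge v$ implies $\Lambda\ge\kappa(v)$,

$$p_n(v)\le(a_m/a_{\epsilon m})\,e^{-(1-\epsilon)m\kappa(v)/2},$$

and the prefactor is bounded in $n$.

For the lower bound, let $t_n$ be the common singular value of a matrix with equal singular values and $\Psi=v_n$. Then $t_n$ stays away from $1$ and $\sqrt n\,t_n\to\infty$. Consider the ball of radius $n^{-1/2}$ around a matrix whose singular values all equal $t_n+n^{-1/2}$. On this ball all singular values lie in $[t_n,t_n+2n^{-1/2}]$, so $\Psi\ge v_n$ and $\Lambda\le(1+o(1))\kappa(v_n)$. Its volume times $a_m$ has a positive limit. This proves (ii) for $p_n$.

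(b) *A comparison bound.* Suppose that the two samples are independent. Let $V_{ki}=Z_{ki}$; for Gaussian samples we also allow $V_{ki}=\hat Y_{ki}$. By Lemma 2.2(ii), the event

$$\mathcal A_\epsilon=\Big\{\sum_i\|\hat Z_{ki}-V_{ki}\|^2\le n\epsilon^2,\ k=1,2\Big\}$$

has probability tending to one. We claim that, with $K$ independent of $x$ and $\epsilon$,

$$\mathrm P\Big(\mathcal A_\epsilon,\ \Big\|\hat R-\frac1n\sum_iV_{1i}V_{2i}'\Big\|>x\Big)\le K\exp\Big(-\frac{nx^2}{K\epsilon^2}\Big).\tag{6.1}$$

The difference inside the norm equals

$$\frac1n\sum_i(\hat Z_{1i}-V_{1i})\hat Z_{2i}'+\frac1n\sum_iV_{1i}(\hat Z_{2i}-V_{2i})'.$$

For a uniform permutation $\sigma$ and nonnegative functions $f_i$, Carlen, Lieb and Loss (2006) proved

$$\mathrm E\prod_if_i(\sigma(i))\le\prod_i\Big(n^{-1}\sum_jf_i(j)^2\Big)^{1/2}.$$

The grids are centered and uniformly sub-Gaussian. It follows that $\mathrm E\exp\{\sum_iu_i(\hat Z_{2i})_l\}\le\exp(K\|u\|^2)$ for every coordinate $l$ and every $u\in\mathbb R^n$. The same bound holds for $((V_{1i})_l)_{i\le n}$, which is either standard normal or uniform on a sphere of radius $\sqrt n$ in a hyperplane. Condition on the first sample in the first sum, and on the second sample in the second. Chernoff's bound, applied entrywise, gives (6.1).

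(c) *The rank tail.* Since $p_n^*$ is distribution-free, we may take Gaussian samples and $V_{ki}=\hat Y_{ki}$. Then (6.1) bounds $\hat R-\hat C$. As $\epsilon$ is arbitrary, $\sqrt n(\hat R-\hat C)\to0$ in probability, which proves (i) for $p^*_n$.

Let $\eta>0$ be small. Within distance $\eta\sqrt{v_n}$ of the set $\{\Psi\le v_n\}$, the gradient of $\Psi$ has norm at most $K\sqrt{v_n}$. Hence $\Psi(\hat R)\ge v_n$ and $\|\hat R-\hat C\|\le\eta\sqrt{v_n}$ imply $\Psi(\hat C)\ge(1-K\eta)v_n$. The event $\mathcal A_\epsilon$ depends only on the two unordered samples, so it is independent of $\hat R$. Therefore

$$p_n^*(v_n)\,\mathrm P(\mathcal A_\epsilon)\le p_n((1-K\eta)v_n)+K\exp\{-n\eta^2v_n/(K\epsilon^2)\}.$$

Use (a) and $\kappa(v_n)\le Kv_n$. Letting $n\to\infty$, then $\epsilon\to0$, then $\eta\to0$ proves (ii). ∎

**Proof of Proposition 3.2.** The strong law, Lemma 2.2(ii) and the Cauchy–Schwarz inequality give $\hat C\to C$ and $\hat R\to R$ almost surely. Lemma 3.1(ii) and monotonicity of the tails yield the first limit. They also show that the second sequence has lower limit at least $\kappa(\Psi(R))$.

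For the reverse inequality we use a standard counting bound (compare Trashorras, 2008). Suppose that the empirical laws of deterministic arrays $(a_i)_{i\le n}$ and $(b_i)_{i\le n}$ converge in $W_2$ to absolutely continuous laws. Let $\pi$ be any coupling of the limits, with mutual information $I(\pi)$. Then, for a uniform permutation $\sigma$ and every $\eta>0$,

$$\liminf_n\frac1n\log\mathrm P\Big(\Big\|\frac1n\sum_ia_ib_{\sigma(i)}'-\mathrm E_\pi[ab']\Big\|<\eta\Big)\ge-I(\pi).\tag{6.2}$$

To prove this, partition each space into finitely many cubes and a remainder. Choose the partitions so that the identity map is within $\epsilon$, in $L^2$ of the limit law, of a function constant on cells. Let $\pi_{jl}$ be the masses of the product cells, and let $n_{j\cdot}$, $n_{\cdot l}$ be the cell counts of the arrays.

There are nonnegative integers $n_{jl}=n\pi_{jl}+o(n)$ with these margins. The fraction of permutations producing this table is

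$$\frac{\prod_jn_{j\cdot}!\,\prod_ln_{\cdot l}!}{n!\,\prod_{j,l}n_{jl}!}=\exp\Big\{-n\sum_{j,l}\pi_{jl}\log\frac{\pi_{jl}}{\pi_{j\cdot}\pi_{\cdot l}}+o(n)\Big\}\ge e^{-nI(\pi)+o(n)}.$$

For each such permutation, the norm in (6.2) is at most $K\epsilon+o(1)$ by Cauchy–Schwarz. This proves (6.2).

Suppose now that $\kappa(\Psi(R))<\infty$. Choose $M$ with equal singular values and with $\Psi(M)$ slightly larger than $\Psi(R)$. Apply (6.2) to the two grids and the Gaussian coupling with cross-covariance $M$, for which $2I(\pi)=\kappa(\Psi(M))$. Letting $\Psi(M)\downarrow\Psi(R)$ completes the proof. ∎

**Proof of Lemma 4.1.** Write the centered $G_k$ as $L_kN_k$, with $L_k$ of full column rank and $N_k$ standard normal. The matrix $\rho=\mathrm{Cov}(N_1,N_2)$ is a linear function of $C$. For small $C$,

$$\|R(C)\|^2\le\Lambda(R(C))\le2\,\mathrm{KL}(\mathrm P_C\|\mathrm P_0)\le\Lambda(\rho)\le K\|C\|^2.\tag{6.3}$$

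The second inequality holds because $(Z_1,Z_2)$ has standard normal marginals and the Gaussian maximizes entropy at a given covariance. The third is the data processing inequality. Since $R$ is bounded, the first assertion follows.

Next,

$$\|Y_1\|^2\|Y_2\|^2\le K\prod_{k=1}^2(1+\|G_k\|^2)\prod_{k=1}^2(1+\|E_k\|^2).$$

The first product is bounded in $L^2$ over $\mathcal C$. The second is independent of it and has a fixed integrable law. Hence $\|Y_1Y_2'\|^2$ is uniformly integrable over $\mathcal C$. So is $\|Z_1Z_2'\|^2$, since each $Z_k$ is Gaussian. In particular, $n^{-1}\sum_iY_{1i}Y_{2i}'=O_{\rm P}(s_n)$. Centering changes this average by $O_{\rm P}(1/n)$, and standardizing multiplies it on both sides by $I+o_{\rm P}(1)$. This proves the representation of $\hat C$.

For $\hat R$, we may pass to a subsequence along which $C_n$ converges. If the limit is nonzero, Lemma 2.2(ii) and Cauchy–Schwarz suffice. Suppose that $C_n\to0$, and take $V_{ki}=Z_{ki}$. The event $\mathcal A_\epsilon$ has probability tending to one under $\mathrm P_{C_n}$, because each of its two conditions involves a single marginal sample.

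Let $\mathcal B$ be the event in (6.1) with $x=\eta s_n$. Apply the entropy inequality $\mathrm P(\mathcal B)\log(1/\mathrm P'(\mathcal B))\le\mathrm{KL}(\mathrm P\|\mathrm P')+\log2$ to the laws of the sample under $C_n$ and under $0$. By (6.1), (6.3) and $ns_n^2\ge1$, for small $\epsilon$,

$$\mathrm P_{C_n}(\mathcal B)\le\frac{Kns_n^2+\log 2}{n\eta^2s_n^2/(K\epsilon^2)-\log K}\le\frac{K+\log2}{\eta^2/(K\epsilon^2)-\log K}.$$

For fixed $\eta$, the right-hand side tends to zero with $\epsilon$. ∎

**Proof of Theorem 4.2.** After centering and standardizing, we may write $Y_k=G_k+E_k$ with centered summands and $\mathrm{Cov}(G_1,G_2)=C$. Scores are orthogonally equivariant, so we may take $C$ rectangular diagonal, with entries $c_1,\dots,c_{d_0}\in[0,1)$. In this proof, a second subscript denotes a coordinate. Put

$$w_{kj}=\tfrac12\mathrm E(Y_{kj}-Z_{kj})^2=1-\mathrm E[Y_{kj}Z_{kj}],\qquad w_j=w_{1j}+w_{2j},$$

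so that $\Delta=\sum_jc_j^2w_j$. We shall prove the two estimates

$$\sum_jc_j(R_{jj}-c_j)\ge\sum_jc_j^2w_j,\tag{6.4}$$

$$R_{jj}-c_j\ge-(1-c_j)w_j,\qquad j=1,\dots,d_0.\tag{6.5}$$

(a) *Reduction and regularity.* Replace $Y_k$ by $(Y_k+\sqrt s\,N_k)/\sqrt{1+s}$, with independent standard normal $N_k$. As $s\to0$, the corresponding scores converge to $Z_k$ in $L^2$ by (S). It therefore suffices to prove (6.4) and (6.5) when $\Gamma_k=\mathrm{Cov}(G_k)$ is positive definite.

The density $f_k$ of $Y_k$ is then smooth and positive. Moreover $-\nabla^2\log f_k\preceq\Gamma_k^{-1}$, because $\log f_k(y)+y'\Gamma_k^{-1}y/2$ is a log-Laplace transform. We use two known results.

- The Brenier map between smooth positive densities on $\mathbb R^d$ is a $C^1$ diffeomorphism (Cordero-Erausquin and Figalli, 2019).
- If $-\nabla^2\log f\preceq bI$, the Brenier map from $f$ to $\gamma_d$ is $\sqrt b$-Lipschitz (Caffarelli, 2000; see Chewi and Pooladian, 2023, for this form).

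Thus $H_k=\nabla T_k(Y_k)$ is bounded, symmetric and positive definite, and $H_k^{-1}=\nabla Q_k(Z_k)$. The $j$th coordinate of $Q_k$ is square-integrable and increasing in its $j$th argument. Gaussian integration by parts in that argument gives

$$\mathrm E(H_k^{-1})_{jj}=\mathrm E[Y_{kj}Z_{kj}]=1-w_{kj}.\tag{6.6}$$

(b) *Interpolation.* Let $\tilde G_2$ be an independent copy of $G_2$, and put $G_2^t=tG_2+\sqrt{1-t^2}\,\tilde G_2$. Write $\mathrm E_t$ for expectation with $G_2^t$ in place of $G_2$. The marginal laws do not depend on $t$.

For $t<1$, the derivative $\dot G_2^t$ is uncorrelated with $G_2^t$, and $\mathrm{Cov}(G_1,\dot G_2^t)=C$. Gaussian integration by parts gives

$$\frac{d}{dt}\mathrm E_t[Z_1Z_2']=\mathrm E_t[Z_1(\dot G_2^t)'H_2]=\mathrm E_t[H_1CH_2].$$

At $t=0$ the scores are independent and centered. Hence

$$R=\int_0^1\mathrm E_t[H_1CH_2]\,dt.\tag{6.7}$$

(c) *Proof of (6.4).* Let $H_1$ and $H_2$ have eigenvalues $x_a$ and $y_b$, with orthonormal eigenvectors $u_a$ and $v_b$. By the arithmetic–geometric mean inequality,

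$$\mathrm{tr}(C'H_1CH_2)+\mathrm{tr}(C'H_1^{-1}C)+\mathrm{tr}(CH_2^{-1}C')=\sum_{a,b}(u_a'Cv_b)^2\Big(x_ay_b+\frac1{x_a}+\frac1{y_b}\Big)\ge3\|C\|^2 .$$

The second and third traces each involve a single block, so their expectations are given by (6.6) for every $t$. Integrating and using (6.7),

$$\sum_jc_jR_{jj}+\sum_jc_j^2(2-w_j)\ge3\sum_jc_j^2,$$

which is (6.4).

(d) *Proof of (6.5).* Since $H_1+H_1^{-1}\succeq2I$, equation (6.6) gives $\mathrm E(H_1)_{jj}\ge1+w_{1j}$. As $E_2$ is independent of $Z_1$, integration by parts yields

$$\mathrm E[Z_{1j}Y_{2j}]=\mathrm E[Z_{1j}G_{2j}]=c_j\,\mathrm E(H_1)_{jj}\ge c_j(1+w_{1j}).$$

Likewise $\mathrm E[Y_{1j}Z_{2j}]\ge c_j(1+w_{2j})$. Using $xy\ge-(x^2+y^2)/2$ in the last term below,

$$R_{jj}=\mathrm E[Z_{1j}Y_{2j}]+\mathrm E[Y_{1j}Z_{2j}]-c_j+\mathrm E[(Y_{1j}-Z_{1j})(Y_{2j}-Z_{2j})]\ge c_j+c_jw_j-w_j .$$

(e) *Conclusion.* Convexity of $\Pi$ and (6.4) give $\Pi(R)\ge\Pi(C)+2\Delta$.

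The function $\Lambda(M)=-\log\det\begin{pmatrix}I&M\\M'&I\end{pmatrix}$ is also convex, with gradient $2(I-CC')^{-1}C$ at $C$. Write $c_j/(1-c_j^2)=c_j+c_j^3/(1-c_j^2)$. Apply (6.4) to the first part and (6.5) to the second:

$$\Lambda(R)-\Lambda(C)\ge2\sum_j\frac{c_j(R_{jj}-c_j)}{1-c_j^2}\ge2\sum_j\Big(c_j^2-\frac{c_j^3}{1+c_j}\Big)w_j=\sum_j\frac{2c_j^2w_j}{1+c_j}\ge\Delta .\qquad∎$$

**Proof of Proposition 4.3.** Normalize $F$ to have mean $0$ and covariance $I/2$. Let $T$ be the score map of $F+E_2$, with inverse $Q$. Put $g(x)=\mathrm E\,T(x+E_2)$ and $V=\mathrm{Cov}(g(F))$. Hoeffding's decomposition gives

$$I=2V+\mathrm{Cov}\{T(F+E_2)-g(F)-g(E_2)\},$$

so $V\preceq I/2$.

Suppose that $V=I/2$. Then $T(F+E_2)=A+B$, where $A=g(F)$ and $B=g(E_2)$. These vectors are i.i.d. with a standard normal sum, hence are $N(0,I/2)$. Conditioning the identity $F+E_2=Q(A+B)$ on $(A,B)$ gives $Q(A+B)=m(A)+m(B)$, where $m(A)=\mathrm E[F\mid A]$. Conditioning on $A$ therefore halves the squared $L^2$ norm of $Q(A+B)$.

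On the other hand, this conditioning multiplies the squared norm of the Hermite component of order $j$ by $2^{-j}$. Since $Q$ is centered, it must be linear. Then $F+E_2$, and hence $F$, is Gaussian, a contradiction. Thus $V\ne I/2$.

For the first pair, $R=V$ and $C=I/2$. For the second, $R'R\preceq V$ by Cauchy–Schwarz, and $C'C=I/2$. In both cases no singular value of $R$ exceeds the common singular value of $C$, and at least one is smaller. ∎

**Proof of Theorem 4.4.** Convexity gives $\kappa(sv)\ge s\kappa(v)$ for $s\ge1$. Claim (i) therefore follows from Proposition 3.2 and Theorem 4.2.

For (ii), note that $\Delta\ge(\omega_1+\omega_2)\|C\|^2$ and $\|C\|^2\ge(1-\bar c^{\,2})\Lambda(C)$. Hence, for both criteria,

$$\Psi(R(C))\ge e_*\Psi(C),\qquad C\in\mathcal C.\tag{6.8}$$

Suppose that (ii) fails along some sequence $(n,C_n,\alpha_n)$. Put $N=\lceil\lambda n\rceil$ and $R_n=R(C_n)$. Compute $\hat C$ from $n$ observations and $\hat R$ from $N$. Passing to a subsequence, we may assume that $C_n$ and $R_n$ converge and that one of the following cases holds.

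(a) *$\sqrt n\|C_n\|\to\infty$.* Lemma 4.1 gives $\hat C=C_n+o_{\rm P}(\|C_n\|)$ and $\hat R=R_n+o_{\rm P}(\|C_n\|)$. Put $v_n=\Psi(C_n)$. For every $\epsilon>0$, with probability tending to one,

$$\Psi(\hat C)\le(1+\epsilon)v_n,\qquad\Psi(\hat R)\ge(1-\epsilon)e_*v_n .$$

If $C_n\to0$, this follows from (6.8), the bound $R_n=O(\|C_n\|)$, and $\Psi(M)\sim\|M\|^2$ at $0$. Otherwise it follows from (6.8) and continuity of $\Psi$ as a function into $[0,\infty]$.

Take $\epsilon$ small and put $b_n=p_n((1+\epsilon)v_n)$ and $b_n^*=p_N^*((1-\epsilon)e_*v_n)$. The function $\kappa$ is bounded at both arguments; for $\Psi=\Pi$, use $v_n\le d_0\bar c^{\,2}$ and $e_*v_n\le\Pi(R_n)\le d_0$. Lemma 3.1(ii) gives

$$-2\log b_n=(1+o(1))\,n\kappa((1+\epsilon)v_n),\qquad-2\log b^*_n\ge(1-o(1))\,\lambda e_*\,n\kappa((1-\epsilon)v_n).$$

As $\epsilon\to0$, the ratio $\kappa((1+\epsilon)v_n)/\kappa((1-\epsilon)v_n)$ tends to one uniformly in $n$. Since $\lambda e_*>1$, we can fix $\epsilon$ so that $b_n^*<b_n$ eventually.

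Along indices with $\alpha_n\ge b_n$, the power of the rank test tends to one. Along indices with $\alpha_n<b_n$, the power of the Gaussian test tends to zero. In either case the difference of powers has a nonnegative lower limit.

(b) *$\sqrt n\,C_n\to h$ and $\sqrt n\,R_n\to h^*$.* By (6.8), $\lambda\|h^*\|^2\ge\|h\|^2$. By (6.3) and Pinsker's inequality, $\mathrm P_{C_n}\to\mathrm P_0$ in total variation. The uniform integrability in the proof of Lemma 4.1 then gives Lindeberg's condition for $Y_1Y_2'$ and $Z_1Z_2'$, and shows that both limiting covariance matrices are the identity.

Thus $n\Psi(\hat C)$ and $N\Psi(\hat R)$ converge to noncentral $\chi^2_{d_1d_2}$ laws with noncentralities $\|h\|^2$ and $\lambda\|h^*\|^2$. By Lemma 3.1(i), the two p-values converge in law to variables with continuous distribution functions. The powers therefore converge uniformly in $\alpha$. Since limiting power increases with noncentrality, the difference again has a nonnegative lower limit.

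Both cases contradict the choice of the sequence. ∎

**Proof of Proposition 4.5.** Use the coordinates of the proof of Theorem 4.2, so that $C=(c,0,\dots,0)$ with $c>0$. Put $h_k=(H_k)_{11}$. Then $h_k$ is bounded, and $1/h_k\le(H_k^{-1})_{11}$ is integrable by (6.6). Hence $\ell=\mathrm E\log h_1+\mathrm E\log h_2$ is finite. By (6.7) and Jensen's inequality,

$$R_{11}=c\int_0^1\mathrm E_t[h_1h_2]\,dt\ge ce^{\ell}.\tag{6.9}$$

In dimension one, $f_k=(\varphi\circ T_k)\,T_k'$, where $\varphi$ is the standard normal density. Since $Y_k$ and $Z_k$ have the same second moment, $\mathrm E\log h_k=D_k$. This proves (ii).

For (i) we may assume $R_{11}<1$. Fix $r\in(R_{11},1)$. Let $\mathrm E^*_t$ denote expectation for jointly Gaussian standard vectors $Z_1^*,Z_2^*$ with cross-covariance $(t,0,\dots,0)$. Let $\pi$ be the law of $(Q_1(Z_1^*),Q_2(Z_2^*))$ at $t=r$. This law couples the marginals of $Y_1$ and $Y_2$, and $2I(\pi)=-\log(1-r^2)$. Interpolation as in (6.7) gives

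$$\mathrm E_\pi[y_1(y_2)_1]=\int_0^r\mathrm E_t^*\big[Q_1'(Z_1^*)\,(\nabla Q_2(Z_2^*))_{11}\big]\,dt .$$

To justify this when the derivatives are unbounded, condition on all coordinates of $Z_2^*$ but the first. The two functions are then increasing functions of one variable. Truncate their derivatives, keeping their values at $0$ fixed. Pass to the limit by dominated convergence in the covariance and monotone convergence in the integral.

The integrand is at least $\mathrm E_t^*[1/(h_1h_2)]$, with $h_k$ evaluated at $Q_k(Z_k^*)$, and this is at least $e^{-\ell}$ by Jensen's inequality. Thus (6.9) gives $\mathrm E_\pi[y_1(y_2)_1]\ge re^{-\ell}>c$.

Almost surely $\|\hat C\|\to c$, and (6.2) applies to the arrays $(\hat Y_{1i})$ and $(\hat Y_{2i})$. Hence a fraction at least $e^{-nI(\pi)+o(n)}$ of all permutations gives a statistic larger than the observed one. Letting $r\downarrow R_{11}$,

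$$\limsup_n-\frac2n\log p_n^{\rm perm}\le-\log(1-R_{11}^2)\le\Lambda(R).\qquad∎$$
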